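\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\gln}[1]{GL_{#1}(\C)}
\newcommand{\e}[1]{\mathbf{e}\left(#1\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Bounded denominators in dimension three]{Bounded denominators and the level of three-dimensional vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We give a short, self-contained proof of a theorem of Marks: among the irreducible three-dimensional representations of the modular group of finite level, only finitely many equivalence classes have a nonzero vector-valued modular form with bounded denominators. An integral form of least weight satisfies a fourth order differential equation, and reducing this equation modulo the level shows that the level divides a fixed integer. The method also sharpens Marks's explicit bound, and it bounds the level in every dimension.
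\end{abstract}
\tableofcontents

\section{Introduction}
If a modular form on a congruence subgroup of $\G=SL_2(\Z)$ has rational Fourier coefficients, then these coefficients have a common denominator \cite[thm 3.52]{Shimura}. The work of Atkin and Swinnerton-Dyer \cite{ASD} led to the expectation that no other modular forms behave in this way. Mason \cite{M2} formulated the corresponding conjecture for vector-valued modular forms, according to which bounded denominators force the kernel of the underlying representation to be a congruence subgroup. One motivation comes from rational conformal field theory, where graded characters have integer coefficients and span a representation of $\G$ \cite{Zhu}.

In dimension two, Mason \cite{M2} proved the conjecture apart from finitely many representations, and Franc and Mason \cite{FM1} disposed of those. The subject of this article is the following three-dimensional result of Marks \cite[thm 1.3]{Marks}.

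\begin{thm}\label{thm:main}
Consider the irreducible representations $\rho:\G\rightarrow\gln{3}$ for which $\rho\smat1101$ has finite order and there is a nonzero vector-valued modular form with bounded denominators. These representations fall into finitely many equivalence classes.
\end{thm}

Marks's proof starts from the structure theorem of \cite{MM}, which provides a generator for the module of all forms for $\rho$. He determines the $p$-adic valuations of the coefficients of this generator from the Frobenius recursion, in eight cases, and a further argument transfers the conclusion to the rest of the module. Franc and Mason later expressed the generator by hypergeometric series \cite{FM2} and used this to treat imprimitive representations \cite{FM3}. Mason's conjecture itself is now a theorem of Calegari, Dimitrov and Tang \cite[thm 7.3.3]{CDT}. It reduces theorem \ref{thm:main} to a statement about congruence representations, but its proof requires an arithmetic holonomy bound, Nevanlinna theory and the congruence subgroup property of $SL_2(\Z[1/p])$.

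The proof given here uses none of these results, and it never computes a Fourier coefficient of a vector-valued form. Let $N$ be the order of $\rho\smat1101$, and take a form of least weight \emph{among those with integer coefficients}. Because four vectors in $\Z^3$ are linearly dependent, this form satisfies a fourth order differential equation with coefficients $1,E_4,E_6,E_4^2$. Modulo $N$, a suitable multiple of the modular derivative acts on each component as a scalar. The equation therefore becomes a linear congruence among $1,E_4,E_6,E_4^2$, and the linear independence of these four series bounds $N$.

Several ingredients are borrowed. The plan of bounding $N$ and then appealing to rigidity is that of \cite{M2,Marks}. Cancelling leading coefficients in order to divide by $\Delta$ is a device of Marks and Mason \cite[sec 4]{MM}, and the Wronskian bound on the weight is due to Mason \cite{M1}. The rigidity argument is Levelt's \cite[thm 3.5]{BH}; it replaces Marks's appeal to Tuba and Wenzl \cite{TW}. Congruences between forms of different weights are a familiar theme from the theory of modular forms modulo $p$ \cite{SD}. What appears to be new is to minimize the weight over integral forms and to reduce the differential equation itself modulo $N$.

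Section \ref{sec:background} fixes notation. The level is bounded in section \ref{sec:3d}, and theorem \ref{thm:main} is deduced in section \ref{sec:main}. Section \ref{sec:further}, which is not needed for the theorem, recovers the explicit $p$-adic bound of \cite{Marks} in a sharper form and extends the argument to arbitrary dimension.

\section{Background}\label{sec:background}
Write $\e{x}=e^{2\pi ix}$, $q^r=\e{r\tau}$ for $\tau$ in the upper half-plane $\h$, and $\theta=q\frac{d}{dq}$. The group $\G$ is generated by $S=\smat0{-1}10$ and $T=\smat1101$, and $S^2=(ST)^3=-I$. In particular, every character of $\G$ has order dividing $12$.

Throughout, $\rho:\G\rightarrow\gln{d}$ is irreducible and $\rho(T)$ has finite order $N$, called the \emph{level} of $\rho$. A \emph{vector-valued modular form} of weight $k\in\Z$ for $\rho$, or simply a \emph{form}, is a holomorphic function $F=(f_1,\ldots,f_d)^t:\h\rightarrow\C^d$ such that
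\[
F(\gamma\tau)=(z\tau+w)^k\rho(\gamma)F(\tau)\quad\text{for all }\gamma=\smat xyzw\in\G,
\]
and whose Fourier expansion has the shape $F=\sum_{n\geq0}v_nq^{n/N}$. It has \emph{bounded denominators} if some positive integer multiple of $F$ has all its coefficients in $\Z^d$.

We use the following classical facts, for which see \cite{Zagier}. The Eisenstein series
\[
E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n,\quad E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\quad E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n
\]
have integer coefficients, and $E_4,E_6$ are modular of weights $4,6$. The weight $12$ form $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$ has no zero in $\h$. A holomorphic modular form of negative weight vanishes. Finally, the \emph{modular derivative} $D$, which acts in weight $k$ as $\theta-\frac{k}{12}E_2$, sends forms of weight $k$ for $\rho$ to forms of weight $k+2$ for $\rho$.

\begin{lem}\label{lem:weight}
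If $F$ is a nonzero form of weight $k$ for $\rho$, then its components are linearly independent and $k\geq1-d$.
\end{lem}
\begin{proof}
The values of $F$ span a nonzero $\rho$-invariant subspace, which must be $\C^d$. This is the first claim. It follows that $W=\det(F,DF,\ldots,D^{d-1}F)$ is nonzero, since column operations turn it into a nonzero multiple of the usual Wronskian. Now $W$ has weight $d(k+d-1)$ and character $\det\rho$. Thus $W^{12}$ is a nonzero holomorphic modular form on $\G$, and $k+d-1\geq0$.
\end{proof}

Suppose that $F\neq0$ has rational coefficients $v_n$. By the lemma these span $\C^d$, and they satisfy $\rho(T)v_n=\e{n/N}v_n$. So $\rho(T)$ is diagonalized by a rational change of basis, which does not affect the boundedness of denominators. We therefore assume from now on that
\[
\rho(T)=\mathrm{diag}\left\{\e{a_1/N},\ldots,\e{a_d/N}\right\},\quad 0\leq a_j<N,\quad\gcd(a_1,\ldots,a_d,N)=1.
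\]
The $j^{th}$ component of any form $G$ then lies in $q^{a_j/N}\C[[q]]$. We call $G$ \emph{integral} if all its Fourier coefficients are integers, and we write $\ell(G)$ for the vector whose $j^{th}$ entry is the coefficient of $q^{a_j/N}$ in the $j^{th}$ component. Since $\Delta/q$ is a unit of $\Z[[q]]$ and $\Delta$ has no zero in $\h$,
\begin{equation}\label{eq:divide}
\text{if $G$ is integral and $\ell(G)=0$, then $G/\Delta$ is an integral form.}
\end{equation}

Lastly, put $\partial=12ND$. For $u\in\Z[[q]]$ we have, in weight $k$,
\begin{equation}\label{eq:scalar}
\partial\left(q^{a_j/N}u\right)=q^{a_j/N}\left[12a_ju+N(12\theta u-kE_2u)\right].
\end{equation}
Thus $\partial$ preserves $q^{a_j/N}\Z[[q]]$, and modulo $N$ it acts there as multiplication by $12a_j$, whatever the weight.

\section{Three-dimensional vector-valued modular forms}\label{sec:3d}
In this section $d=3$, and $\rho$ has a nonzero form with bounded denominators. After scaling it has a nonzero integral form, and by lemma \ref{lem:weight} we may choose such a form $F$ of least weight $k$.

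\begin{lem}\label{lem:mde}
There are integers $c_0,c_1,c_2,c_3$, with greatest common divisor $1$, such that
\begin{equation}\label{eq:mde}
c_0\,\partial^4F+c_1E_4\,\partial^2F+c_2E_6\,\partial F+c_3E_4^2\,F=0.
\end{equation}
\end{lem}
\begin{proof}
The four forms $\partial^4F$, $E_4\partial^2F$, $E_6\partial F$, $E_4^2F$ are integral of weight $k+8$. Their images under $\ell$ are four vectors in $\Z^3$, so we can choose the $c_i$, with greatest common divisor $1$, so that the left side $G$ of \eqref{eq:mde} has $\ell(G)=0$. By \eqref{eq:divide}, $G/\Delta$ is an integral form of weight $k-4$. It vanishes by the minimality of $k$.
\end{proof}

The coefficients of $1,q,q^2,q^3$ in the series $1,E_4,E_6,E_4^2$ form the rows of the matrix
\[
M=\begin{pmatrix}
1&0&0&0\\
1&240&2160&6720\\
1&-504&-16632&-122976\\
1&480&61920&1050240
\end{pmatrix}.
\]
Its determinant is $\delta=-240\cdot504\cdot480\cdot25920$. All that matters is that $\delta\neq0$.

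\begin{prop}\label{prop:level}
The level $N$ divides $12^4\delta$.
\end{prop}
\begin{proof}
Fix $j$ and put $b=12a_j$. By lemma \ref{lem:weight} the component $f_j$ is nonzero, so it is a nonzero multiple of $q^{a_j/N}u$, where the coefficients of $u\in\Z[[q]]$ have greatest common divisor $1$. Equation \eqref{eq:mde} holds with $q^{a_j/N}u$ in place of $F$, and by \eqref{eq:scalar} it reduces to
\[
gu\equiv0\pmod N,\qquad\text{where}\quad g=c_0b^4+c_1b^2E_4+c_2bE_6+c_3E_4^2.
\]
For each prime $p$ the series $u$ is nonzero in the integral domain $\mathbb{F}_p[[q]]$, so $g$ and $gu$ are divisible by the same powers of $p$ (Gauss's lemma). Hence $g\equiv0\pmod N$. Reading off the first four coefficients gives
\[
(c_0b^4,\ c_1b^2,\ c_2b,\ c_3)\,M\equiv0\pmod N.
\]
Multiplying by the adjugate of $M$, we find that $N$ divides $\delta c_ib^4$ for every $i$. As the $c_i$ have no common factor, $N$ divides $\delta b^4=12^4\delta a_j^4$. This holds for each $j$, and $\gcd(a_1^4,a_2^4,a_3^4,N)=1$, so $N$ divides $12^4\delta$.
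\end{proof}

\section{Proof of main theorem}\label{sec:main}
By proposition \ref{prop:level}, only finitely many levels occur in theorem \ref{thm:main}. It remains to see that each level accounts for finitely many representations, and for this we reproduce Levelt's argument.

\begin{lem}\label{lem:rigid}
For each $N$, the irreducible $\rho:\G\rightarrow\gln{3}$ of level $N$ form finitely many equivalence classes.
\end{lem}
\begin{proof}
By Schur's lemma $\rho(S)^2=\pm I$, so $\rho(S)$ is diagonalizable with at most two distinct eigenvalues. One of them, say $\zeta$, is repeated, and $\zeta^4=1$. Put $X=\rho(T)$ and $Y=\zeta^{-1}\rho(ST)$. Then $Y-X=(\zeta^{-1}\rho(S)-I)X$ has rank at most one, so $X$ and $Y$ agree on a plane $P\subset\C^3$. Choose $v\neq0$ in $P\cap X^{-1}P$. Then $Xv=Yv$ and $X^2v=Y^2v$.

If $v,Xv,X^2v$ were dependent, the span of $v$ and $Xv$ would be stable under $X$. Since it lies in $P$, it would also be stable under $Y$, contrary to irreducibility. So $v,Xv,X^2v$ is a basis, and in this basis $X$ and $Y$ are the companion matrices of their characteristic polynomials. As $X^N=Y^{12}=I$, there are finitely many possibilities for these polynomials. Together with $\zeta$ they determine $\rho(T)$ and $\rho(ST)$, and hence $\rho$, up to equivalence.
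\end{proof}

Theorem \ref{thm:main} follows from proposition \ref{prop:level} and lemma \ref{lem:rigid}.\qed

\section{Explicit bounds and higher dimensions}\label{sec:further}
Let $\nu_p$ be the $p$-adic valuation, and call a form with rational coefficients \emph{$p$-bounded} if $\nu_p$ is bounded below on its coefficients. Marks \cite{Marks} shows in dimension three that a nonzero $p$-bounded form can exist only if $\nu_p(N)\leq\nu_p(2^8\cdot3^4\cdot5^2\cdot7^2)$. The constant in proposition \ref{prop:level} is cruder, but little is needed to improve it. We normalize $D$ more carefully and write \eqref{eq:mde} down from its indicial roots, as is done for Eisenstein operators in \cite[sec 3.4]{Thesis}.

\begin{prop}\label{prop:explicit}
If $d=3$ and $\rho$ has a nonzero $p$-bounded form, then
\[
\nu_p(N)\leq\nu_p(2^8\cdot3^4\cdot5\cdot7).
\]
\end{prop}
\begin{proof}
Let $R=\Z_{(p)}$. Statement \eqref{eq:divide} and Gauss's lemma hold equally over $R$. Take $F\neq0$ of least weight $k$ among the forms with coefficients in $R$, and set $s_j=6a_j/N-k/2$. We have $\rho(-I)=(-1)^kI$, so the relations $S^2=(ST)^3=-I$ give $\det\rho(T)^6=(-1)^{3k}$. This says that $s_1+s_2+s_3\in\Z$. Let $m$ be the least common denominator of the $s_j$, and put
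\[
b_j=ms_j\quad(j=1,2,3),\qquad b_4=6m-b_1-b_2-b_3\in m\Z.
\]

For this proof only, let $\partial=6mD$. In weight $k+2i$,
\[
\partial\left(q^{a_j/N}u\right)=q^{a_j/N}\left[(b_j-im)u+m\left(6\theta u+(k+2i)\tfrac{1-E_2}{2}u\right)\right].
\]
So $\partial$ preserves $q^{a_j/N}R[[q]]$ and acts there as $b_j$ modulo $m$. Moreover, the $j^{th}$ entry of $\ell(\partial^iF)$ is $P_i(b_j)$ times that of $\ell(F)$, where $P_i(x)=x(x-m)\cdots(x-(i-1)m)$. Since $P_4=x^4-6mx^3+\cdots$, there are integers $c_1,c_2,c_3$ with
\[
(x-b_1)(x-b_2)(x-b_3)(x-b_4)=P_4+c_1P_2+c_2P_1+c_3,
\]
and setting $x=0$ shows that $m\mid c_3$. With these $c_i$ and $c_0=1$, the left side of \eqref{eq:mde} is killed by $\ell$. It therefore vanishes, as in lemma \ref{lem:mde}.

Suppose that $p\mid m$, and choose $b\in\{b_1,b_2,b_3\}$ prime to $p$. As in proposition \ref{prop:level} we obtain $b^4+yE_4+zE_6\equiv0$ modulo $mR$, where $y=c_1b^2$ and $z=c_2b$. The first three coefficients give
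\[
b^4+y+z\equiv0,\qquad240y\equiv504z,\qquad9\cdot240y\equiv33\cdot504z.
\]
Hence $24\cdot504z\equiv24\cdot240y\equiv0$, and so $2^7\cdot3^3\cdot5\cdot7\cdot b^4\equiv0$. We conclude that $\nu_p(m)\leq\nu_p(2^7\cdot3^3\cdot5\cdot7)$, which is also true if $p\nmid m$. Finally, $a_j/N=(s_j+k/2)/6$ shows that $N$ divides $6\,\mathrm{lcm}(2,m)$.
\end{proof}

In section \ref{sec:3d}, the dimension served only to produce a linear relation, and a count of ranks produces one in any dimension.

\begin{prop}\label{prop:general}
For each $d\geq1$ there is a positive integer $N_d$ with the following property. If $\rho:\G\rightarrow\gln{d}$ is irreducible of finite level $N$ and has a nonzero form with bounded denominators, then $N\mid N_d$.
\end{prop}
\begin{proof}
Let $L_w$ be the group of integral forms of weight $w$, and take $0\neq F\in L_k$ with $k$ minimal. By \eqref{eq:divide}, the kernel of $\ell:L_w\rightarrow\Z^d$ is $\Delta L_{w-12}$. So $L_{k+2t}$ has rank at most $d(1+t/6)$ for $t\geq0$. The number of monomials $E_4^xE_6^y$ with $2x+3y\leq t$ grows quadratically in $t$, so it exceeds this bound for some $t$ depending only on $d$. For this $t$, and with $\partial=12ND$, the forms
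\[
E_4^xE_6^y\,\partial^{\,t-2x-3y}F\in L_{k+2t}
\]
satisfy a linear relation whose coefficients are integers with greatest common divisor $1$. As $E_4$ and $E_6$ are algebraically independent, the matrix of Fourier coefficients of the monomials has a nonzero maximal minor $\delta_d$, again depending only on $d$. The proof of proposition \ref{prop:level} now shows that $N\mid12^t\delta_d$.
\end{proof}

Tuba and Wenzl \cite{TW} proved that an irreducible representation of the braid group $B_3$ of dimension at most five is determined, up to finitely many equivalence classes, by the eigenvalues of a standard generator. Since $\G$ is a quotient of $B_3$ in which this generator maps to $T$, proposition \ref{prop:general} extends theorem \ref{thm:main} to all $d\leq5$. The method bounds the level only; it does not show that $\ker\rho$ is a congruence subgroup, for which one still needs \cite{CDT}.

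\end{document}
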